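\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Vh}{\mathbb{V}_h}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\per}{{\rm per}}

\title[Strong rates for the stochastic Allen-Cahn equation]
{Optimal Strong Rates for a Structure Preserving Discretization of the
Stochastic Allen-Cahn Equation without Discrete Moment Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
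Majee and Prohl discretize the stochastic Allen-Cahn equation with
multiplicative noise by finite elements and an implicit Euler method in which
$y^3-y$ is replaced by $f(y,z)=\frac12(y^2-1)(y+z)$. They bound the mean square
error by $C_\delta(k^{1-\delta}+h^2)$, using high moments of the energy of two
discrete schemes. We give a short proof which needs no a priori estimate for any
discrete solution. A sum-of-squares identity shows that $f$ is weakly monotone up
to a telescoping term and a remainder controlled by the dissipation of the
scheme, so it is enough to test the error equation once with the error. The
argument gives the bound $C(k+h^2)$, for initial data in $\WW^{1,2}_\per$ and a
noise coefficient which is merely Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

Consider, in a Gelfand triple
$\mathbb V\hookrightarrow\mathbb H\hookrightarrow\mathbb V'$, the SPDE
\begin{equation}\label{eq:spde}
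{\rm d}X_t=\mathscr A(X_t)\dd t+\sigma(X_t)\dd W_t,\qquad X_0=x .
\end{equation}
If $\mathscr A$ is strongly monotone and Lipschitz, strong rates for implicit
discretizations of \eqref{eq:spde} come from an energy estimate for the error
and the regularity of $X$; see \cite{GM}. For SODEs with monotone coefficients
of superlinear growth, it was shown in \cite{BIK,AK} that stability and
consistency still suffice, so that higher moments of the numerical solution need
not be studied. We show that this remains true for a well-known scheme whose
discrete drift is not monotone.

The problem is the stochastic Allen-Cahn equation
\begin{equation}\label{eq:AC}
{\rm d}X_t=\bigl(\Delta X_t-F(X_t)\bigr)\dd t+\sigma(X_t)\dd W_t,
\qquad X_0=x,\qquad F(a)=a^3-a,
\end{equation}
on a periodic cube of dimension $d\le3$, with a real Wiener process $W$. Its
nonlinearity is weakly monotone:
\begin{equation}\label{eq:mono}
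\bigl(F(y)-F(a)\bigr)(y-a)\ge-(y-a)^2\qquad\forall\,y,a\in\R .
\end{equation}
The structure preserving scheme \eqref{eq:scheme} of Majee and Prohl \cite{MP},
with time step $k$ and mesh size $h$, uses $f(Y^j,Y^{j-1})$ in place of
$F(Y^j)$, where
\[
f(y,z)=(y^2-1)\,\frac{y+z}{2}.
\]
This choice yields a discrete energy law, but \eqref{eq:mono} is lost:
$\partial_yf(y,z)=-\frac16z^2-\frac12$ at $y=-\frac z3$.

The main theorem of \cite{MP} bounds the mean square error of this scheme by
$C_\delta(k^{1-\delta}+h^2)$. Its proof treats $f(Y^j,Y^{j-1})-F(Y^j)$ as a
perturbation, whose size is measured by moments of the discrete solution. It
introduces a semi-discrete scheme, bounds the moments of order $2^r$ of the
energy of both schemes by induction on $r$, proves a $\WW^{2,2}$-estimate for
$X$, and then carries out two error analyses. The moment technique was taken up
in \cite{FLZ}, and high moments of the discrete solution also underlie the
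analysis of a linear scheme in \cite{Me}. For the standard drift-implicit scheme,
which retains \eqref{eq:mono}, Liu and Qiao \cite{LQ} obtained a mean square
$\LL^2$-error of order $k+h^2$ for $\WW^{1,2}$-data and Lipschitz noise, and
higher spatial rates for smoother data. Breit and Prohl \cite{BP} treat the time
discretization of that scheme, for additive noise, without discrete stability
bounds. These results do not cover \eqref{eq:scheme}, and we know of no other
proof of the theorem of \cite{MP}.

Our proof rests on the elementary inequality
\begin{equation}\label{eq:key}
\Bigl(y^2\,\frac{y+z}2-a^3\Bigr)(y-a)\ \ge\
\frac18(y^4-z^4)-\frac12a^3(y-z)-\frac1{12}a^2(y-z)^2 ,
\end{equation}
which takes the place of \eqref{eq:mono}. We use it with $y=Y^j$, $z=Y^{j-1}$,
and with $a$ the projection of $X_{t_j}$ onto the finite element space. The first
term on the right telescopes. It enters with a factor $k$, so its initial value
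is no larger than the error we allow. In the other two terms, the increment
$y-z$ is weighted by powers of the projected \emph{exact} solution only. As a
result, the semi-discrete scheme, both discrete moment estimates and the
pointwise-in-time $\WW^{2,2}$-estimate all become unnecessary. The proof also
removes the loss $\delta$ and weakens the assumptions on $x$ and $\sigma$.

The new ingredient is \eqref{eq:key}, together with the treatment of its
remainder in \eqref{eq:A5}. The surrounding stability and consistency argument,
including the handling of the noise, is of the type used in \cite{GM,BIK,AK}.
Adding a telescoping term to the norm of the error is familiar from Dahlquist's
$G$-stability \cite{Da}, which is applied to stochastic equations in
\cite{AK,KW}. The regularity of $X$ that we need is known, see \cite{LQ,BP}. We
include a short proof by Nirenberg's method of difference quotients.

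\section{Technical framework and main result}

Let $\OO=(0,R)^d$ with $1\le d\le3$, and let $\LL^p$ and $\WW^{m,2}_\per$ be the
Lebesgue and Sobolev spaces of $R$-periodic functions. We write $(\cdot,\cdot)$
and $\|\cdot\|$ for the inner product and norm of $\LL^2$, and
$\|v\|_m=\|({\rm I}-\Delta)^{m/2}v\|$. Thus $\|v\|_0=\|v\|$ and
$\|v\|_1^2=\|v\|^2+\|\nabla v\|^2$. H\"older's inequality with exponents $3,2,6$
and the embedding $\WW^{1,2}_\per\hookrightarrow\LL^6$ give
\begin{equation}\label{eq:holder}
\int_\OO(1+v^2+w^2)\,|\chi\,\phi|
\le C\bigl(1+\|v\|_1^2+\|w\|_1^2\bigr)\,\|\chi\|\,\|\phi\|_1 .
\end{equation}
Here and below, $C$ is a constant which may change from line to line and never
depends on $k$ or $h$. Fix $T>0$ and a real Wiener process $W$ on a filtered
probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfying the
usual conditions. Our only assumption on the noise is the following.
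\begin{enumerate}
\item[\bf A.1] The function $\sigma:\R\to\R$ is Lipschitz with constant $L$, and
$\sigma(0)=0$.
\end{enumerate}

\begin{defi}[Strong variational solution]
An adapted process $X$ with paths in
\[
\mathcal X=C([0,T];\LL^2)\cap L^2(0,T;\WW^{1,2}_\per)\cap L^4(0,T;\LL^4)
\]
solves \eqref{eq:AC} if almost surely, for all $t\in[0,T]$ and
$\phi\in\WW^{1,2}_\per$,
\begin{equation}\label{eq:weak}
(X_t,\phi)+\int_0^t\bigl[(\nabla X_s,\nabla\phi)+(F(X_s),\phi)\bigr]\dd s
=(x,\phi)+\int_0^t(\sigma(X_s),\phi)\dd W_s .
\end{equation}
\end{defi}

It is classical that there is a unique solution for each $x\in\LL^2$, see
\cite{Pa}, and this is the solution studied in \cite{MP}. We use It\^o's formula
in the following form \cite[Theorem 2.1]{GS}. Let $Z$ be adapted with paths in
$\mathcal X$, and let ${\rm d}Z=(\Delta Z-g)\dd t+b\dd W$ in the weak sense, where
$g$ and $b$ are progressively measurable with paths in $L^{4/3}(0,T;\LL^{4/3})$
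and $L^2(0,T;\LL^2)$, respectively. Then
\begin{equation}\label{eq:ito}
{\rm d}\|Z\|^2=\bigl(-2\|\nabla Z\|^2-2(g,Z)+\|b\|^2\bigr)\dd t+2(b,Z)\dd W .
\end{equation}

\subsection{Fully discrete scheme}
Let $k=T/J$, $t_j=jk$ and $\Delta_jW=W_{t_j}-W_{t_{j-1}}$. Let
$\Vh\subset\WW^{1,2}_\per$ consist of the continuous piecewise affine functions
on a quasi-uniform triangulation of size $h$. The $\LL^2$-orthogonal projection
$\PP$ onto $\Vh$ satisfies the standard estimates \cite{BS,BX}
\begin{equation}\label{eq:proj}
\|\PP v\|_m\le C\|v\|_m,\qquad \|v-\PP v\|_m\le Ch\|v\|_{m+1}\qquad(m=0,1).
\end{equation}
The scheme of \cite{MP} sets $Y^0=\PP x$ and seeks
$\mathcal F_{t_j}$-measurable, $\Vh$-valued $Y^j$ such that almost surely, for
all $\phi\in\Vh$ and $1\le j\le J$,
\begin{equation}\label{eq:scheme}
(Y^j-Y^{j-1},\phi)+k\bigl[(\nabla Y^j,\nabla\phi)+(f(Y^j,Y^{j-1}),\phi)\bigr]
=\Delta_jW\,(\sigma(Y^{j-1}),\phi).
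\end{equation}
Since $f(\cdot,z)$ has a primitive with leading term $\frac18y^4$, each step is
the Euler-Lagrange equation of a coercive polynomial on $\Vh$. A measurable
choice of minimizers therefore gives a solution. We need neither its uniqueness
nor any information on its integrability.

\begin{maintheorem*}
Assume {\bf A.1} and $x\in\WW^{1,2}_\per$. There are constants $k_0\in(0,1]$ and
$C$, independent of $k$ and $h$, such that for $k\le k_0$ the solution $X$ of
\eqref{eq:AC} and every adapted solution $\{Y^j\}$ of \eqref{eq:scheme} satisfy
\[
\max_{1\le j\le J}\E\bigl[\|X_{t_j}-Y^j\|^2\bigr]
+k\sum_{j=1}^J\E\bigl[\|\nabla(X_{t_j}-Y^j)\|^2\bigr]\le C\,(k+h^2).
\]
\end{maintheorem*}

As $k\le k^{1-\delta}$ for $k\le1$, this contains the main theorem of \cite{MP},
where $x\in\WW^{2,2}_\per$ and $\sigma,\sigma',\sigma''$ are assumed to be
bounded. Section \ref{sec:cont} provides the regularity of $X$, Section
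\ref{sec:alg} the substitute for \eqref{eq:mono}, and Section \ref{sec:err} the
error estimate. The hypotheses of the Main Theorem are in force from now on.

\section{Stochastic Allen-Cahn equation: Regularity in space and time}
\label{sec:cont}

All random coefficients in the error analysis will be bounded by powers of
\[
\Lambda:=1+\sup_{0\le t\le T}\|X_t\|_1^2 .
\]

\begin{lem}\label{lem:space}
We have $\E[\Lambda^p]<\infty$ for every $p\ge1$, and
$\int_0^T\E[\|X_t\|_2^2]\dd t<\infty$.
\end{lem}

\begin{proof}
Let $\widetilde X$ solve \eqref{eq:AC} with another initial value in $\LL^2$, and
put $Z=X-\widetilde X$. By \eqref{eq:ito}, \eqref{eq:mono} and {\bf A.1},
\[
\|Z_t\|^2+2\int_0^t\|\nabla Z_s\|^2\dd s
\le\|Z_0\|^2+(2+L^2)\int_0^t\|Z_s\|^2\dd s+N_t ,
\]
where $N$ is a continuous local martingale with $N_0=0$ and
${\rm d}\langle N\rangle_t\le4L^2\|Z_t\|^4\dd t$. Let $p\ge2$, and stop when
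$\|Z\|$ reaches $n$. For the stopped processes, the Burkholder-Davis-Gundy and
H\"older inequalities give
$\E[\sup_{s\le t}|N_s|^p]\le C\int_0^t\E[\|Z_s\|^{2p}]\dd s$. Gronwall's lemma
and the limit $n\to\infty$ yield
\begin{equation}\label{eq:stab}
\E\Bigl[\Bigl(\sup_{t\le T}\|Z_t\|^2+\int_0^T\|\nabla Z_t\|^2\dd t\Bigr)^p\Bigr]
\le C(p,L,T)\,\|Z_0\|^{2p}.
\end{equation}
Since $\sigma(0)=0$, we may take $\widetilde X=0$, so \eqref{eq:stab} holds for
$Z=X$. Since \eqref{eq:AC} is invariant under translations in space, we may also
take for $\widetilde X$ the translate of $X$ by $\eta$ in the $i$-th coordinate.
Hence \eqref{eq:stab} holds for the difference quotient $Z=\partial_i^\eta X$,
and then $\|Z_0\|\le\|\partial_ix\|$. By Fourier series,
$\|\partial_iv\|\le\liminf_{\eta\to0}\|\partial_i^\eta v\|$ for every
$v\in\LL^2$, where the left-hand side may be infinite. Fatou's lemma thus bounds
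the left-hand side of \eqref{eq:stab} for $Z=\partial_iX$, $1\le i\le d$. Both
assertions follow.
\end{proof}

\begin{lem}\label{lem:time}
For $m\in\{0,1\}$, $q\ge2$ and $0\le s\le t\le T$,
\[
\E\bigl[\|X_t-X_s\|_m^q\bigr]
\le C\,(t-s)^{q/2}\bigl(1+\E\bigl[\|X_s\|_{m+1}^q\bigr]\bigr).
\]
\end{lem}

\begin{proof}
Let $S(\tau)=e^{\tau\Delta}$. Variation of constants in each Fourier mode of
\eqref{eq:weak} gives
\[
X_t-X_s=\bigl(S(t-s)-{\rm I}\bigr)X_s-\int_s^tS(t-r)F(X_r)\dd r
+\int_s^tS(t-r)\sigma(X_r)\dd W_r .
\]
For $0<\tau\le T$, Fourier series show that $S(\tau)$ is a contraction for
$\|\cdot\|_m$, and that
\[
\|(S(\tau)-{\rm I})v\|_m\le\tau^{1/2}\|v\|_{m+1},\qquad
\|S(\tau)v\|_m\le C\tau^{-1/2}\|v\| .
\]
Moreover, $\|F(X_r)\|\le C\Lambda^{3/2}$ and
$\|\sigma(X_r)\|_m\le L\Lambda^{1/2}$. The first two terms therefore have norm at
most $C(t-s)^{1/2}(\|X_s\|_{m+1}+\Lambda^{3/2})$. By the Burkholder-Davis-Gundy
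inequality, the $q$-th moment of the third is at most
$C(t-s)^{q/2}\E[\Lambda^{q/2}]$. Now use Lemma \ref{lem:space}.
\end{proof}

\section{The discrete nonlinearity and its lower bound}\label{sec:alg}

In the next lemma, $y,z$ stand for two consecutive values of the numerical
solution, and $a,b$ for the values with which they are compared.

\begin{lem}\label{lem:alg}
Let $a,b,y,z\in\R$, and put $e=y-a$, $w=a-b$ and $D=(y-a)-(z-b)$. Then
\begin{align*}
\bigl(f(y,z)-F(a)\bigr)\,e\ \ge\ &\tfrac18(y^4-z^4)-\tfrac18(a^4-b^4)-2e^2\\
&-\tfrac12a^3D-(1+a^2+b^2)(w^2+D^2).
\end{align*}
\end{lem}

\begin{proof}
We have the identity
\begin{align*}
\bigl(\tfrac12y^2(y+z)-a^3\bigr)(y-a)
={}&\tfrac18(y^4-z^4)-\tfrac12a^3(y-z)-\tfrac1{12}a^2(y-z)^2\\
&+\tfrac18(y^2-z^2)^2+\tfrac14(y^2+yz-ay-a^2)^2\\
&+\tfrac1{12}a^2(3a-2y-z)^2 .
\end{align*}
Indeed, on either side the coefficients of $1,a,a^2,a^3,a^4$ are
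\[
\tfrac12y^3(y+z),\qquad-\tfrac12y^2(y+z),\qquad0,\qquad-y,\qquad1 .
\]
Dropping the last three terms proves \eqref{eq:key}. The linear part of $f-F$
contributes
\[
\bigl(a-\tfrac12(y+z)\bigr)e=-e^2+\tfrac12(y-z)e\ge-2e^2-\tfrac1{16}(y-z)^2 .
\]
Add this to \eqref{eq:key} and substitute $y-z=w+D$. It remains to observe that
\begin{align*}
\tfrac12a^3w&=\tfrac18(a^4-b^4)+\tfrac18(3a^2+2ab+b^2)w^2
\le\tfrac18(a^4-b^4)+\tfrac12(a^2+b^2)w^2
\end{align*}
and
$(\tfrac1{12}a^2+\tfrac1{16})(w+D)^2\le(\tfrac16a^2+\tfrac18)(w^2+D^2)$.
\end{proof}

\section{Space-time discretization: The error estimate}\label{sec:err}

We compare $Y^j$ directly with $u^j:=\PP X_{t_j}$. By \eqref{eq:proj},
$\|u^j\|_1^2\le C\Lambda$. Put $w^j=u^j-u^{j-1}$, and define a random norm and a
consistency error by
\[
|v|_\Lambda^2:=\|v\|_1^2+\Lambda^2\|v\|^2,\qquad
r_j:=\int_{t_{j-1}}^{t_j}|X_s-u^j|_\Lambda^2\dd s+k\,|w^j|_\Lambda^2 .
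\]

\begin{lem}\label{lem:cons}
We have $\sum_{j=1}^J\E[r_j]\le C(k+h^2)$.
\end{lem}

\begin{proof}
Let $0\le s\le t_j\le s+2k$. Write $X_s-u^j=(X_s-\PP X_s)+\PP(X_s-X_{t_j})$. By
\eqref{eq:proj} and Lemma \ref{lem:time},
\[
\E\bigl[\|X_s-u^j\|_m^q\bigr]
\le C(k+h^2)^{q/2}\bigl(1+\E\bigl[\|X_s\|_{m+1}^q\bigr]\bigr).
\]
We use this with $(m,q)=(1,2)$ and $(m,q)=(0,4)$. The Cauchy-Schwarz inequality
and Lemma \ref{lem:space} then give
\begin{equation}\label{eq:cons}
\E\bigl[|X_s-u^j|_\Lambda^2\bigr]
\le C(k+h^2)\bigl(1+\E\bigl[\|X_s\|_2^2\bigr]\bigr),
\end{equation}
and the last factor is integrable over $(0,T)$. This bounds the sum of the
integrals in $r_j$. For $j\ge2$, write $w^j=(X_s-u^{j-1})-(X_s-u^j)$, apply
\eqref{eq:cons} to both terms, integrate over $s\in(t_{j-2},t_{j-1})$, and sum
over $j$. Finally, $k\,\E[|w^1|_\Lambda^2]\le Ck\,\E[\Lambda^3]\le Ck$.
\end{proof}

\begin{thm}\label{thm:err}
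There is $k_0\in(0,1]$ such that, for $k\le k_0$, the error $e^j:=Y^j-u^j$
satisfies
\[
\max_{1\le j\le J}\E\bigl[\|e^j\|^2\bigr]
+k\sum_{j=1}^J\E\bigl[\|e^j\|_1^2\bigr]\le C(k+h^2).
\]
\end{thm}

\begin{proof}
\textbf{1.} Put $D^j=e^j-e^{j-1}$ and
\[
M^j=\int_{t_{j-1}}^{t_j}\bigl(\sigma(Y^{j-1})-\sigma(X_s)\bigr)\dd W_s .
\]
Subtract the increment of \eqref{eq:weak} over $[t_{j-1},t_j]$ from
\eqref{eq:scheme}. Almost surely, for all $\phi\in\Vh$,
\begin{align*}
&(D^j,\phi)+k(\nabla e^j,\nabla\phi)+k\bigl(f(Y^j,Y^{j-1})-F(u^j),\phi\bigr)\\
&\qquad=\int_{t_{j-1}}^{t_j}\bigl[(\nabla(X_s-u^j),\nabla\phi)
+(F(X_s)-F(u^j),\phi)\bigr]\dd s+(M^j,\phi).
\end{align*}
Choose $\phi=e^j$, call the resulting time integral $A_1$, and apply Lemma
\ref{lem:alg} pointwise with $(y,z,a,b)=(Y^j,Y^{j-1},u^j,u^{j-1})$. We obtain
\begin{equation}\label{eq:tested}
\begin{aligned}
&\tfrac12\bigl(\|e^j\|^2-\|e^{j-1}\|^2+\|D^j\|^2\bigr)+k\|e^j\|_1^2
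+\tfrac k8\bigl(\|Y^j\|_{\LL^4}^4-\|Y^{j-1}\|_{\LL^4}^4\bigr)\\
&\qquad\le3k\|e^j\|^2
+\tfrac k8\bigl(\|u^j\|_{\LL^4}^4-\|u^{j-1}\|_{\LL^4}^4\bigr)+A_1+\dots+A_5,
\end{aligned}
\end{equation}
where, with $\kappa=1+|u^j|^2+|u^{j-1}|^2$,
\begin{align*}
A_2&=(M^j,e^j),&A_3&=\tfrac k2\bigl((u^j)^3,D^j\bigr),\\
A_4&=k\int_\OO\kappa\,|w^j|^2,&A_5&=k\int_\OO\kappa\,|D^j|^2 .
\end{align*}

\smallskip
\textbf{2.} We estimate these terms pathwise. Since
$|F(a)-F(b)|\le\frac32(1+a^2+b^2)|a-b|$, inequality \eqref{eq:holder} and Young's
inequality give
\begin{align*}
A_1&\le C\int_{t_{j-1}}^{t_j}|X_s-u^j|_\Lambda\,\|e^j\|_1\dd s
\le\tfrac k4\|e^j\|_1^2+Cr_j,\\
A_2&\le(M^j,e^{j-1})+\|M^j\|^2+\tfrac14\|D^j\|^2,\\
A_3&\le\tfrac18\|D^j\|^2+\tfrac12k^2\|u^j\|_{\LL^6}^6
\le\tfrac18\|D^j\|^2+Ck^2\Lambda^3,\\
A_4&\le Ck\Lambda\|w^j\|\,\|w^j\|_1\le Cr_j .
\end{align*}
For $A_5$ we use \eqref{eq:holder} and then Young's inequality three times:
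\begin{equation}\label{eq:A5}
\begin{aligned}
A_5&\le Ck\Lambda\|D^j\|\,\|D^j\|_1
\le\tfrac k8\|D^j\|_1^2+Ck\Lambda^2\|D^j\|^2\\
&\le\tfrac k8\|D^j\|_1^2+\tfrac18\|D^j\|^2+Ck^2\Lambda^4\|D^j\|^2\\
&\le\tfrac k4\bigl(\|e^j\|_1^2+\|e^{j-1}\|_1^2\bigr)+\tfrac18\|D^j\|^2
+Ck^2\bigl(\Lambda^8+\|D^j\|^4\bigr).
\end{aligned}
\end{equation}
Since $\OO$ is bounded,
$\|D^j\|^4\le C(\|Y^j\|_{\LL^4}^4+\|Y^{j-1}\|_{\LL^4}^4+\Lambda^2)$. The quartic
terms thus return with a factor $k^2$, while they telescope in \eqref{eq:tested}
with a factor $k$. This is the form required by Gronwall's lemma, so we set
\[
\Phi^j:=\tfrac12\|e^j\|^2+\tfrac k4\|e^j\|_1^2+\tfrac k8\|Y^j\|_{\LL^4}^4 .
\]
The multiples of $\|D^j\|^2$ in the bounds for $A_2$, $A_3$ and $A_5$ add up to
$\frac12\|D^j\|^2$, which cancels in \eqref{eq:tested}. What remains is
\begin{equation}\label{eq:step}
\begin{aligned}
\Phi^j-\Phi^{j-1}+\tfrac k4\|e^j\|_1^2
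\le{}&C_0k\,(\Phi^j+\Phi^{j-1})
+\tfrac k8\bigl(\|u^j\|_{\LL^4}^4-\|u^{j-1}\|_{\LL^4}^4\bigr)\\
&+(M^j,e^{j-1})+\|M^j\|^2+C\bigl(r_j+k^2\Lambda^8\bigr),
\end{aligned}
\end{equation}
with a deterministic constant $C_0\ge1$ that depends only on $\OO$ and the
constants in \eqref{eq:proj}. Let $k\le k_0:=1/(2C_0)$.

\smallskip
\textbf{3.} Because $e^0=0$, we have $\Phi^0=\frac k8\|u^0\|_{\LL^4}^4\le Ck$.
Suppose that $\E[\Phi^{j-1}]<\infty$. It\^o's isometry, {\bf A.1} and the
relation $Y^{j-1}-X_s=e^{j-1}-w^j-(X_s-u^j)$ give
\[
\E\bigl[\|M^j\|^2\bigr]\le Ck\,\E[\Phi^{j-1}]+C\,\E[r_j].
\]
Also $\E[(M^j,e^{j-1})]=0$, as $e^{j-1}$ is square integrable and
$\mathcal F_{t_{j-1}}$-measurable. Since $C_0k\le\frac12$, \eqref{eq:step} shows
that $\E[\Phi^j]<\infty$. By induction, these facts hold for every $j$.

Take expectations in \eqref{eq:step} and sum over $1\le j\le n$. The terms in
$\|u^j\|_{\LL^4}^4$ telescope, and
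$k\,\E[\|u^n\|_{\LL^4}^4]\le Ck\,\E[\Lambda^2]$. By Lemmas \ref{lem:space} and
\ref{lem:cons},
\[
\tfrac12\E[\Phi^n]+\tfrac k4\sum_{j=1}^n\E\bigl[\|e^j\|_1^2\bigr]
\le C(k+h^2)+Ck\sum_{j=0}^{n-1}\E[\Phi^j]\qquad(1\le n\le J).
\]
The discrete Gronwall lemma now gives the assertion.
\end{proof}

\subsection{Proof of Main Theorem}
We have $X_{t_j}-Y^j=(X_{t_j}-u^j)-e^j$, and Theorem \ref{thm:err} takes care of
$e^j$. By \eqref{eq:proj}, $\E[\|X_{t_j}-u^j\|^2]\le Ch^2\,\E[\Lambda]$.
Furthermore,
\[
k\,\|X_{t_j}-u^j\|_1^2
\le2\int_{t_{j-1}}^{t_j}\|X_{t_j}-X_s\|_1^2\dd s+2r_j .
\]
Lemmas \ref{lem:space}, \ref{lem:time} and \ref{lem:cons} therefore give
\begin{align*}
k\sum_{j=1}^J\E\bigl[\|X_{t_j}-u^j\|_1^2\bigr]
&\le Ck\int_0^T\bigl(1+\E\bigl[\|X_s\|_2^2\bigr]\bigr)\dd s+C(k+h^2)\\
&\le C(k+h^2).
\end{align*}
The Main Theorem follows from the triangle inequality. \qed

\end{document}
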